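# Uniform error bounds for randomized low-rank approximation of parameter-dependent matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kressner and Lam proposed to approximate a parameter-dependent matrix $A(t)$ by the randomized SVD or the generalized Nyström method, using the same Gaussian sketch for every $t$. Their quasi-optimality bounds hold on average over $t$. We prove that, when $A(t)$ is polynomial in $d$ parameters, quasi-optimality holds at all parameter values simultaneously. The bounds do not depend on the matrix size, the parameter domain, spectral gaps or Lipschitz constants. For an affine linear decomposition with $k$ terms and arbitrary coefficient functions, the randomized SVD with $O(r/\varepsilon+k)$ sketch columns stays within a factor $1+\varepsilon$ of the best rank-$r$ error for every $t$. We also show that a uniform guarantee is possible exactly when the oversampling is at least $d$, and we complement our spectral norm bound with a lower bound of the same form.

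## 1 Introduction

We study the low-rank approximation of a matrix $A(t)\in\mathbb R^{m\times n}$, $t\in D\subset\mathbb R^d$, from a sketch $A(t)\Omega$ in which the random matrix $\Omega$ does not depend on $t$. This approach, due to Kressner and Lam [9], is most useful for an affine linear decomposition
$$A(t)=\sum_{i=1}^k\varphi_i(t)A_i, \tag{1}$$
because the products $A_i\Omega$ can be precomputed. If $t$ is then selected by an optimizer or a greedy procedure, it depends on $\Omega$, and one needs a guarantee that covers all $t$ at once.

For a constant matrix, target rank $r$ and oversampling $p$, the randomized SVD of Halko, Martinsson and Tropp (HMT) [7] has mean squared Frobenius error at most $1+r/(p-1)$ times the best rank-$r$ value $\tau^2$. Epperly and Webber [5] refined this factor for matrices of given rank and showed that the result is sharp. The generalized Nyström method [14] uses a second sketch and incurs a second factor of the same type.

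For continuous $A(t)$, the analysis in [9] carries these mean bounds over to the $L^2(D)$ norm and adds tail bounds. It also gives a uniform bound for HMT when $A$ is Lipschitz on an interval [9, Theorem 12]. That bound is not relative: for fixed $p$ it is of order $\tau_{\max}^{1-1/p}$, where $\tau_{\max}$ is the largest best approximation error on the interval. Later work treats CUR approximation [12] and trace estimation [11, 13] for parameter-dependent matrices. Zhang and Kileel [16, 17] proved uniform norm preservation for sketches of polynomial images, but the dominant singular subspaces of $A(t)$ do not depend polynomially, or even continuously, on $t$. We are not aware of an earlier relative error bound for these two methods that is uniform in $t$.

Our main result, Theorem 8, gives such a bound. If $A(t)$ is a polynomial of degree $\nu$ and $p>d$, then with probability at least $1-\delta$ the squared HMT error is at most
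$$\Big(1+K\frac rp\Big)\tau(A(t))^2\quad\text{for all }t\in\mathbb R^d,\qquad K=C\Big[\frac1\delta\Big(\frac{2\nu(r+p)}{d}\Big)^{d}\Big]^{C/(p-d)},$$
where $C$ is an absolute constant. The result covers (1) with no assumption on the $\varphi_i$, and it extends to other families by approximation.

The proof uses several known ideas. Bounding a supremum through the dimension of a polynomial space appears in [1, 2, 17], and we use a form that follows from the Kiefer–Wolfowitz theorem [8]. We also use needle polynomials [10], volume sampling identities [3, 6], held-out sketch columns as error estimators [4], and auxiliary randomness in the manner of a ghost sample in learning theory.

Section 2 analyzes HMT, and Section 3 treats the generalized Nyström method. Section 4 contains the lower bounds.

## 2 The HMT method with a constant sketch

Throughout, $r,p,d,\nu\ge1$ are integers, $s=r+p$, and $\Omega$ is an $n\times s$ Gaussian matrix, that is, it has independent standard normal entries. The letters $C,c$ denote positive absolute constants that may change from line to line. We write $\mathbb E^qX=(\mathbb E|X|^q)^{1/q}$.

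### 2.1 HMT for a constant matrix

Let $\mathcal P_Z$ be the orthogonal projector onto the range of $Z$, and set
$$\mathcal E(B)=(I-\mathcal P_{B\Omega})B,\qquad \tau(B)^2=\sum_{j>r}\sigma_j(B)^2 .$$
In the spectral and Frobenius norms, $\|\mathcal E(B)\|=\min_X\|B(I-\Omega X)\|$. Hence
$$\|Bx\|\le\|B'x\|\ \text{ for all }x\quad\Longrightarrow\quad\|\mathcal E(B)\|\le\|\mathcal E(B')\|. \tag{2}$$
Since $\sigma_j(\mathcal E(B))\le\sigma_j(B)$, we also have
$$\|\mathcal E(B)\|_F^2\le\tau(B)^2+r\|\mathcal E(B)\|_2^2. \tag{3}$$

**Theorem 1** ([7, Theorem 9.1]). *Partition an SVD of $B$ after the first $r$ singular values, with diagonal blocks $\Sigma_1,\Sigma_2$ and right singular vectors $V_1,V_2$. If $V_1^T\Omega$ has full row rank, then*
$$\|\mathcal E(B)\|_F^2\le\tau(B)^2+\|\Sigma_2(V_2^T\Omega)(V_1^T\Omega)^\dagger\|_F^2 .$$

Let $G$ be an $r\times s$ Gaussian matrix and $g$ an independent Gaussian vector. Then $\|g^TG^\dagger\|^2$ has the law of a quotient $\chi_r^2/\chi^2_{p+1}$ of independent variables (Hotelling's distribution). For $p\ge2$, the moment formulas for $\chi^2$ variables give $\mathbb E^{p/2}\chi_r^2\le r+p$ and $\mathbb E^{p/2}(1/\chi^2_{p+1})\le e/p$. By an SVD of $S$ and the triangle inequality, any fixed $S$ and any Gaussian $G'$ independent of $G$ satisfy
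$$\mathbb E^q\|SG'G^\dagger\|_F^2\le e(1+r/p)\|S\|_F^2,\qquad 1\le q\le p/2. \tag{4}$$

We will also use the Paley–Zygmund inequality for a positive semidefinite quadratic form $X$ in a Gaussian vector. Since $\mathbb EX^2\le3(\mathbb EX)^2$, it gives
$$\Pr\{X\ge\tfrac12\mathbb EX\}\ge\tfrac1{12}. \tag{5}$$

### 2.2 $L^2$ error

The tail bound of [9, Theorem 9] has the factor $\gamma^2(1+r)$, which does not decrease with $p$. Using (4) in the same argument repairs this.

**Theorem 2.** *Let $A$ be continuous on a compact set $D$, and let $p\ge2$, $\gamma\ge1$. With probability at least $1-\gamma^{-p}$,*
$$\int_D\|\mathcal E(A(t))\|_F^2\,dt\le\Big(1+e\gamma^2\Big(1+\frac rp\Big)\Big)\int_D\tau(A(t))^2\,dt .$$

*Proof.* The function $f=\max\{0,\|\mathcal E(A(t))\|_F^2-\tau(A(t))^2\}$ is jointly measurable by [9, Lemma 4]. Theorem 1 and (4) give $\mathbb E^{p/2}f\le e(1+r/p)\tau(A(t))^2$ for each $t$. Apply Minkowski's integral inequality and then Markov's inequality. ∎

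### 2.3 Uniform error

From now on, a *family of degree $\nu$* is a matrix whose entries are polynomials of total degree at most $\nu$ in $t\in\mathbb R^d$. The events considered for such families are semialgebraic, hence measurable.

#### 2.3.1 Suprema and infima in spaces of small dimension

The first lemma takes the place of a union bound.

**Lemma 3.** *Let $F_1,\dots,F_l$ be random elements of a deterministic space of real functions on a set $\mathcal X$, of dimension at most $h$. Then*
$$\mathbb E\sup_x\sum_iF_i(x)^2\le h\,\sup_x\mathbb E\sum_iF_i(x)^2 .$$

*Proof.* Let $\phi(x)$ be the vector of values of a basis. The set $\phi(\mathcal X)$ is separable, so by monotone convergence we may assume that $\mathcal X$ is finite. Choose a basis for the space on this finite set, and a probability measure $\mu$ that maximizes $\det W$, where $W=\int\phi\phi^Td\mu$. Differentiating in the direction of the point mass at $x$ gives $\phi(x)^TW^{-1}\phi(x)\le h$. By Cauchy–Schwarz, $f(x)^2\le h\int f^2d\mu$ for every $f$ in the space and every $x$. Sum over the $F_i$ and take expectations. ∎

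Infima are treated by composing with a polynomial that peaks at zero.

**Lemma 4.** *Let $q>N\ge1$ be integers, let $h,\beta,\gamma\ge1$, and let $Y\ge0$ be a random function on $\mathcal X$. Suppose that*

1. *for each $j\ge1$, the functions $1,Y,\dots,Y^j$ lie in a deterministic space of dimension at most $h\binom{4j+N}{N}$;*
2. *$\Pr\{Y(x)\le u^2\}\le(\beta u)^q$ for all $x$ and all $u>0$.*

*Then, outside an event of probability $\delta\in(0,1)$,*
$$\sup Y\le\gamma^2\quad\Longrightarrow\quad\inf Y\ge\big(h(64\beta\gamma)^q/\delta\big)^{-2/(q-N)} .$$

*Proof.* Let $a_0=(h(32\beta\gamma)^q/\delta)^{1/(q-N)}$ and choose an odd integer $a\in[a_0,2a_0]$. The function
$$T(y)=\Big(\frac{\sin(a\arcsin y)}{ay}\Big)^q$$
is a polynomial in $y^2$ of degree $q(a-1)/2$. On $[0,1]$ it satisfies $|T(y)|\le\min\{1,(ay)^{-q}\}$. On $[0,1/a]$ it satisfies $T(y)^2\ge(\sin1)^{2q}\ge2^{-q}$.

Put $F=T(\sqrt Y/\gamma)$ if $\sup Y\le\gamma^2$, and $F=0$ otherwise. By assumption 2,
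$$\mathbb EF(x)^2\le\int_0^1\Pr\{\sqrt{Y(x)}\le(\gamma/a)v^{-1/(2q)}\}\,dv\le2(\beta\gamma/a)^q .$$
By assumption 1, $F$ lies in a space of dimension at most $h\binom{2qa+N}{N}\le h\,a^N8^q$. Lemma 3 and Markov's inequality yield
$$\Pr\{\sup Y\le\gamma^2,\ \inf Y<\gamma^2/a^2\}\le h(32\beta\gamma)^qa^{N-q}\le\delta .$$
Finally, $\gamma^2/a^2\ge(2a_0)^{-2}$, which implies the claim. ∎

We will apply this to solutions of parameter-dependent linear systems. Cramer's rule would give a dimension bound with a factor $M^d$ for $M$ equations. The next lemma gives $\binom{M+d}{d}$ instead, which avoids a term $d\log d$ in the sketch size.

**Lemma 5.** *Let $L(t)$ be an $M\times(M+b)$ family of degree $\mu$, where $M,b,\mu\ge1$. Let $\mathcal V_j$ be the space of polynomials in $(t,x)\in\mathbb R^d\times\mathbb R^{M+b}$ that have degree at most $\mu j$ in $t$ and are homogeneous of degree $j$ in $x$. The restriction of $\mathcal V_j$ to*
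$$\mathcal X_L=\{(t,x):\operatorname{rank}L(t)=M,\ L(t)x=0\}$$
*has dimension at most $\mu^d\binom{M+d}{d}\binom{2j+N}{N}$, where $N=d+b-1$.*

*Proof.* Call this dimension $\rho(L)$. Choose $\rho(L)$ points of $\mathcal X_L$ whose evaluation functionals are independent. For $L'$ close to $L$, projecting $x$ onto $\ker L'(t)$ gives nearby points of $\mathcal X_{L'}$. Hence $\rho(L')\ge\rho(L)$.

Let $\mathcal I_L\subset\mathcal V_j$ be the image of the map $(f_i)\in\mathcal V_{j-1}^M\mapsto\sum_if_i\,(L(t)x)_i$. Its elements vanish on $\mathcal X_L$. The map depends linearly on $L$, so for any $L_0$ we have $\dim\mathcal I_{L'}\ge\dim\mathcal I_{L_0}$ on a dense set of $L'$. Consequently,
$$\rho(L)\le\operatorname{codim}\mathcal I_{L_0}\quad\text{for all }L\text{ and }L_0 .$$

Take $(L_0(t)x)_i=\lambda_i(t)x_i$ for $i\le M$, with generic polynomials $\lambda_i$ of degree $\mu$. The quotient $\mathcal V_j/\mathcal I_{L_0}$ splits according to the monomials $x^\alpha$. Let $S=\{i\le M:\alpha_i>0\}$. The summand of $x^\alpha$ consists of the polynomials in $t$ of degree at most $\mu j$, modulo the products of the $\lambda_i$, $i\in S$, with polynomials of degree at most $\mu(j-1)$. By genericity, its dimension is at most its value for any special choice of $(\lambda_i)_{i\in S}$.

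- If $|S|=i\le d$, the choice $t_1^\mu,\dots,t_i^\mu$ gives dimension at most $\mu^i\binom{\mu j+d-i}{d-i}\le\mu^d\binom{j+d}{d-i}$.
- If $|S|>d$, then $j>d$. A choice containing $t_1^\mu,\dots,t_d^\mu,1$ gives dimension zero, because $d(\mu-1)\le\mu(j-1)$.

A set $S$ of size $i$ arises from $\binom{j+b-1}{i+b-1}$ monomials. Therefore
$$\rho(L)\le\mu^d\sum_{i=0}^d\binom Mi\binom{j+d}{d-i}\binom{j+b-1}{i+b-1}.$$
By Vandermonde's identity, the product of the last two binomials is at most $\binom{2j+N}{N}$. Also $\sum_{i\le d}\binom Mi\le\binom{M+d}d$. ∎

#### 2.3.2 The error bound

Let $p>d$ and $\delta\in(0,1)$, and define
$$\Theta=\frac1\delta\Big(\frac{2\nu s}{d}\Big)^d,\qquad\kappa=p-d .$$
In this subsection, $X\lesssim Y$ means $X\le C\Theta^{C/\kappa}Y$. Since $2\nu s/d\ge2$, we have
$$2^d\le\Theta,\qquad 2\nu s\le\Theta,\qquad\binom{\nu s+d}{d}\le\Theta^C,\qquad\frac p\kappa\le e^{d/\kappa}\lesssim1 .$$
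In particular, dividing $\delta$ by $Cp^2$ affects only the constants in $\lesssim$.

We will split the sketch into $M$ columns that build an approximation and $q$ columns that test it. Set
$$b=\lceil\kappa/3\rceil,\qquad M=r+b-1,\qquad q=s-M,\qquad N=d+b-1 .$$
Then $q\ge2p/3$ and $q-N=\kappa-2b+2\ge\kappa/3$.

In the next two lemmas, $A$ is a family of degree $\nu$, $A(t)$ has full column rank for every $t$, and $s\le n$. The first lemma shows that the test columns are reliable for all $t$.

**Lemma 6.** *Fix $\Gamma\in\mathbb R^{m\times b}$ and $\Omega'\in\mathbb R^{n\times M}$ of full column rank, and put $A'(t)=(I-\mathcal P_{A(t)\Omega'})A(t)$. Let $\Omega''$ be an $n\times q$ Gaussian matrix. With probability at least $1-\delta$, all vectors $z=A'(t)^T\Gamma w$ with $t\in\mathbb R^d$ and $w\in\mathbb R^b$ satisfy*
$$p\|z\|^2\lesssim\|\Omega''^Tz\|^2 .$$

*Proof.* For $x=(v,w)\in\mathbb R^M\times\mathbb R^b$, let
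$$z(t,x)=A(t)^T\big(\Gamma w-A(t)\Omega'v\big),\qquad L(t)x=\Omega'^Tz(t,x).$$
The family $L$ has degree $2\nu$ and full row rank for every $t$. The equations $L(t)x=0$ are normal equations for $v$, so the vectors in the statement are exactly the values of $z$ on $\mathcal X_L$.

On the part of $\mathcal X_L$ where $z\ne0$, define $Y=\|\Omega''^Tz\|^2/(q\|z\|^2)$. Each of $1,Y,\dots,Y^j$ is a form of degree $2j$ in $z$ divided by $\|z\|^{2j}$. Lemma 5 with $\mu=2\nu$ gives assumption 1 of Lemma 4, with $h=(2\nu)^d\binom{M+d}d\le\Theta^C$. At each point, $Y$ has the law of $\chi_q^2/q$, so Chernoff's bound gives assumption 2 with $\beta=\sqrt e$.

Lemma 3 applied to $Y^q$ gives
$$\mathbb E\sup Y^{2q}\le h\,2^{5q}\,\mathbb E(\chi_q^2/q)^{2q}\le h\,2^{5q}5^{2q}.$$
Thus $\sup Y\le\gamma^2:=30(h/\delta)^{1/(2q)}$ with probability at least $1-\delta$. By Lemma 4, with probability at least $1-2\delta$,
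$$1/\inf Y\le\big(C^q(h/\delta)^{5/4}\big)^{2/(q-N)}\lesssim1 .$$
Here we used $q/(q-N)\le3+3d/\kappa$. Replace $\delta$ by $\delta/2$ to finish. ∎

The second lemma will bound the error seen by the test columns. Let $e_j(H)$ be the $j$th elementary symmetric polynomial in the eigenvalues of $H$.

**Lemma 7.** *Let $H(t)=\Omega^TA(t)^TA(t)\Omega$. With probability at least $1-\delta$,*
$$e_{M+1}(H(t))/e_M(H(t))\lesssim\tau(A(t))^2\quad\text{for all }t .$$

*Proof.* Append independent Gaussian columns to $\Omega$ to obtain $\tilde\Omega$ with $\tilde s=r+4p$ columns. Put $\Delta_j(t)=e_j(\tilde\Omega^TA(t)^TA(t)\tilde\Omega)$. By Newton's inequality $e_{j-1}e_{j+1}\le e_j^2$, the quotient $e_{j+1}/e_j$ is nondecreasing in each eigenvalue and nonincreasing in $j$. Eigenvalue interlacing and $M+1=r+b$ therefore give
$$\frac{e_{M+1}(H)}{e_M(H)}\le\frac{\Delta_{r+b}}{\Delta_{r+b-1}}\le\Big(\frac{\Delta_{r+b}}{\Delta_r}\Big)^{1/b}. \tag{6}$$

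For fixed $t$, an SVD of $A(t)$ shows that
$$\Delta_j=\sum_{|S|=j}\Big(\prod_{i\in S}\sigma_i^2\Big)\det(G_SG_S^T),$$
where $G_S$ consists of the rows indexed by $S$ of an $n\times\tilde s$ Gaussian matrix. Each determinant has the law of $\prod_{i=\tilde s-j+1}^{\tilde s}\chi_i^2$, with independent factors. In particular, $\mathbb E\Delta_j=\frac{\tilde s!}{(\tilde s-j)!}e_j(A^TA)$.

Split each index set of size $r+b$ into its $r$ smallest and $b$ largest elements. The latter all exceed $r$, so $e_{r+b}(A^TA)\le e_r(A^TA)\,\tau(A)^{2b}/b!$. Hence
$$\big(\mathbb E\Delta_{r+b}/\mathbb E\Delta_r\big)^{1/b}\le(4ep/b)\,\tau(A)^2\lesssim\tau(A)^2. \tag{7}$$

It remains to control $Y_j=\Delta_j/\mathbb E\Delta_j$ uniformly in $t$. The function $\Delta_j$ is the sum of the squared $j\times j$ minors of $A(t)\tilde\Omega$, which have degree at most $\nu j$. Lemma 3 gives $\mathbb E\sup Y_j\le\binom{\nu j+d}{d}$. So, with probability at least $1-\delta/2$, both $\sup Y_r$ and $\sup Y_{r+b}$ are at most $\Theta^C$.

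For a lower bound on $Y_r$, we use Lemma 4 with $(q,N)$ replaced by $(2d,d)$. Assumption 1 holds with $h=(\nu r)^d$, since $\binom{2\nu rj+d}d\le(\nu r)^d\binom{2j+d}d$. For fixed $t$, $Y_r$ is a convex combination of normalized determinants. Jensen's inequality gives
$$\mathbb EY_r^{-d}\le\prod_{i=4p+1}^{4p+r}\ \prod_{l=1}^d\Big(1-\frac{2l}i\Big)^{-1}\le\exp\Big(4d^2\sum_{i=4p+1}^{4p+r}\frac1i\Big)\le(s/p)^{4d^2}.$$
Thus assumption 2 holds with $\beta=(s/p)^{2d}\le\Theta^2$. As $h^{1/d}\le\Theta$, Lemma 4 shows that $\inf Y_r\ge\Theta^{-C}$ outside a further event of probability $\delta/2$. We conclude that $(Y_{r+b}/Y_r)^{1/b}\lesssim1$ for all $t$. Combine this with (6) and (7). ∎

We can now prove the main result.

**Theorem 8.** *Let $A(t)$ be a family of degree $\nu$ in $d$ parameters, and let $p>d$, $\delta\in(0,1)$. Put $K=C\Theta^{C/(p-d)}$ for a sufficiently large absolute constant $C$. With probability at least $1-\delta$, the following inequalities hold for all $t\in\mathbb R^d$:*
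$$\|(I-\mathcal P_{A(t)\Omega})A(t)\|_F^2\le\Big(1+K\frac rp\Big)\sum_{j>r}\sigma_j(A(t))^2, \tag{8}$$
$$\|(I-\mathcal P_{A(t)\Omega})A(t)\|_2^2\le K\,\frac{r+p}{p^2}\sum_{j>r}\sigma_j(A(t))^2. \tag{9}$$

*Proof.* **1. Reduction to full rank.** If $s>n$, the error vanishes almost surely for all $t$, so assume $s\le n$. Stack $\epsilon I_n$ below $A(t)$. By (2) this does not decrease the errors, and it changes $\tau^2$ by at most $n\epsilon^2$. A violation of (8) or (9) for $A$ is therefore also a violation for the stacked family for all small $\epsilon$. By Fatou's lemma, we may assume that $A(t)$ has full column rank for every $t$.

**2. Auxiliary randomness.** Independently of $\Omega$ and of each other, draw an $m\times b$ Gaussian matrix $\Gamma$ and a Haar orthogonal $s\times s$ matrix $U=[U',U'']$, where $U'$ has $M$ columns. Given $U$, the matrices $\Omega'=\Omega U'$ and $\Omega''=\Omega U''$ are independent and Gaussian. Let
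$$\pi_0=\frac1{96(q+1)(q+2)} .$$
Apply Lemma 6 with failure probability $\delta\pi_0/2$, and Lemma 7 with failure probability $\delta/2$. By Fubini's theorem and Markov's inequality, with probability at least $1-\delta$ the matrix $\Omega$ has both of these properties:

- the conclusion of Lemma 7 holds;
- the conclusion of Lemma 6 fails only on a set of pairs $(U,\Gamma)$ of probability less than $\pi_0$.

Fix such an $\Omega$ and an arbitrary $t$, and omit $t$ from the notation. Any event for $(U,\Gamma)$ of probability at least $\pi_0$ now contains a pair for which the conclusion of Lemma 6 holds.

**3. Choosing $U$.** Let $R=\|A'\Omega''\|_F^2$ and $\omega=\det(U'^THU')$. By the Cauchy–Binet formula, $\mathbb E\omega=e_M(H)/\binom sM$. Appending a column $u$ of $U''$ to $U'$ multiplies $\omega$ by $\|A'\Omega u\|^2$. Hence $\mathbb E[\omega R]=q\,e_{M+1}(H)/\binom s{M+1}$, and
$$\bar R:=\frac{\mathbb E[\omega R]}{\mathbb E\omega}=(M+1)\frac{e_{M+1}(H)}{e_M(H)}\lesssim s\,\tau(A)^2 .$$
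Markov's inequality gives $\mathbb E[\omega\mathbf 1_{R\le2\bar R}]\ge\frac12\mathbb E\omega$. By Cauchy–Schwarz, $\Pr\{R\le2\bar R\}\ge(\mathbb E\omega)^2/(4\mathbb E\omega^2)$.

In an eigenbasis of $H$, $\omega$ is a nonnegative combination of squared $M\times M$ minors of a Haar matrix. Complementary minors of an orthogonal matrix agree up to sign, so each square has the law of $\xi^2$, where $\xi$ is a $q\times q$ minor. The QR factorization of an $s\times q$ Gaussian matrix shows that a $q\times q$ Gaussian determinant is distributed as $\xi$ times an independent factor. Therefore
$$\frac{\mathbb E\omega^2}{(\mathbb E\omega)^2}\le\frac{\mathbb E\xi^4}{(\mathbb E\xi^2)^2}\le\prod_{i=1}^q\Big(1+\frac2i\Big)=\frac{(q+1)(q+2)}2 .$$
It follows that $\Pr\{R\le2\bar R\}\ge48\pi_0$.

**4. Frobenius norm.** Given $U$, let $z=A'^T\gamma_1$, where $\gamma_1$ is the first column of $\Gamma$. By (5) and Markov's inequality, with probability at least $\frac1{12}-\frac1{24}$ we have
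$$\|z\|^2\ge\tfrac12\|A'\|_F^2,\qquad\|\Omega''^Tz\|^2\le24R .$$
By steps 2 and 3, some pair $(U,\Gamma)$ satisfies these inequalities, $R\le2\bar R$, and the conclusion of Lemma 6. Since the range of $A\Omega'$ lies in that of $A\Omega$,
$$\|\mathcal E(A)\|_F^2\le\|A'\|_F^2\lesssim\bar R/p\lesssim(s/p)\,\tau(A)^2. \tag{10}$$

**5. Spectral norm.** Assume $\mathcal E(A)\neq0$ and let $y$ be a dominant left singular vector of $\mathcal E(A)$. It is orthogonal to the range of $A\Omega$. Thus $A'^Ty=A^Ty$ has norm $\|\mathcal E(A)\|_2$, and $\Omega''^TA^Ty=0$.

Take $w=\Gamma^Ty/\|\Gamma^Ty\|^2$. Then $\Gamma w=y+g/\|\Gamma^Ty\|$, where $g$ is a standard Gaussian vector in $y^\perp$ that is independent of $\Gamma^Ty$. Given $U$, the three inequalities
$$\|\Gamma^Ty\|^2\ge b/2,\qquad\langle A^Ty,A'^Tg\rangle\ge0,\qquad\|\Omega''^TA'^Tg\|^2\le4R$$
hold together with probability at least $\frac1{12}(\frac12-\frac14)=\frac1{48}$. They imply that $z=A'^T\Gamma w$ satisfies $\|z\|\ge\|\mathcal E(A)\|_2$ and $\|\Omega''^Tz\|^2\le8R/b$. As in step 4,
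$$\|\mathcal E(A)\|_2^2\lesssim\bar R/(pb)\lesssim(s/p^2)\,\tau(A)^2 .$$
This proves (9). Inequality (8) follows from (10) when $r\ge p$, and from (3) and (9) when $r<p$. ∎

Since $s/d\le(1+r/d)(1+p/d)$, the factor $K$ is bounded by an absolute constant as soon as
$$p\ge2d+d\log\big(\nu(1+r/d)\big)+\log(1/\delta). \tag{11}$$
In this range the whole family obeys the bound $1+Cr/p$ known for a single matrix. For affine linear decompositions we obtain the following.

**Corollary 9.** *Let $A_1,\dots,A_k\in\mathbb R^{m\times n}$, $\varepsilon\in(0,1]$, and $p\ge C(r/\varepsilon+k+\log(1/\delta))$. With probability at least $1-\delta$, every $B$ in the span of the $A_i$ satisfies*
$$\|B-\mathcal P_{B\Omega}B\|_F^2\le(1+\varepsilon)\,\tau(B)^2 .$$
*The same holds with $\mathcal P_{B\Omega}B$ replaced by its best rank-$r$ approximation.*

*Proof.* Use the coefficients of $B$ as parameters, so that $d=k$ and $\nu=1$. Condition (11) holds because $k\log(1+r/k)\le r$. The truncated approximation has squared error $\|B\|_F^2-\sum_{j\le r}\sigma_j(\mathcal P_{B\Omega}B)^2$. Weyl's inequality bounds this by $\tau(B)^2+r\|\mathcal E(B)\|_2^2$, and (9) applies. ∎

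The bounds are invariant under scaling of $B$. One may therefore normalize a nonzero coefficient to one and use $d=k-1$, with $\delta/k$ in place of $\delta$.

Families that are not polynomial are covered up to a truncation error.

**Corollary 10.** *Suppose $A(t)=\tilde A(t)+\sum_j\psi_j(t)B_j$ on $D$, where $\tilde A$ is a family of degree $\nu$, $|\psi_j|\le1$, and $\eta=\sum_j\|B_j\|_F<\infty$. If $p>d$, then with probability at least $1-\delta$,*
$$\|\mathcal E(A(t))\|_F\le\sqrt{2(1+Kr/p)}\,\big(\tau(A(t))+2\eta\big)\quad\text{for all }t\in D .$$

*Proof.* Omit zero terms and let $S=\eta\sum_jB_j^TB_j/\|B_j\|_F$, so that $\operatorname{tr}S=\eta^2$. Let $\hat A(t)$ be $\tilde A(t)$ with $S^{1/2}$ stacked below it. By Cauchy–Schwarz, $\|A(t)x\|\le\sqrt2\|\hat A(t)x\|$. Moreover, $\tau(\hat A(t))\le\tau(A(t))+2\eta$. Apply (2) and Theorem 8. ∎

For example, if $A$ is analytic on $[-1,1]$, its Chebyshev coefficients decay geometrically and $\nu=O(\log(1/\eta))$ suffices. For fixed $\delta$, condition (11) then asks for $p=O(\log r+\log\log(1/\eta))$. To reach an additive term $\eta$ with a bounded prefactor, [9, Theorem 12] needs $p$ of order $\log(1/\eta)$.

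## 3 The generalized Nyström method with constant sketches

### 3.1 Generalized Nyström for a constant matrix

Let $\Psi$ be an $m\times(s+\ell)$ Gaussian matrix independent of $\Omega$. The method returns $\mathcal P_{B\Omega,\Psi}B$, where $\mathcal P_{B\Omega,\Psi}=B\Omega(\Psi^TB\Omega)^\dagger\Psi^T$. Let $Q$ be an orthonormal basis of the range of $B\Omega$. If $G=\Psi^TQ$ has full column rank, then $\mathcal P_{B\Omega,\Psi}=QG^\dagger\Psi^T$ and, as in [14, Lemmas A.3 and A.4],
$$\|B-\mathcal P_{B\Omega,\Psi}B\|_F^2=\|\mathcal E(B)\|_F^2+\Xi,\qquad\Xi=\|G^\dagger\Psi^T\mathcal E(B)\|_F^2 . \tag{12}$$
Given $\Omega$, the matrices $G$ and $\Psi^T\mathcal E(B)$ are independent, so (4) gives
$$\mathbb E^q\,\Xi\le e(1+s/\ell)\|\mathcal E(B)\|_F^2,\qquad1\le q\le\ell/2. \tag{13}$$

### 3.2 Uniform error

We first extract a bound on smallest singular values from (9), using the limiting matrices of [15]. Call $K$ *admissible* for $(r,p,d,\nu,\delta)$ if (9) holds for all $t$ with probability at least $1-\delta$, for every family of degree $\nu$ and of any size.

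**Lemma 11.** *Let $K$ be admissible and let $B(t)$ be an $r\times n$ family of degree $\nu$. With probability at least $1-\delta$, every $z$ in the row space of any $B(t)$ satisfies $\|z\|^2\le4K(s/p^2)\|\Omega^Tz\|^2$.*

*Proof.* Consider $A_\epsilon(t)=\operatorname{diag}(B(t),\epsilon I_{n_0})$, whose sketch is $\Omega$ with an $n_0\times s$ Gaussian matrix $\Omega_0$ stacked below it. We have $\tau(A_\epsilon)^2\le n_0\epsilon^2$. The event $\sigma_{\min}(\Omega_0)^2\ge n_0/4$ has probability tending to one as $n_0\to\infty$.

On this event, let $z=B(t)^Ty_1$ and $y_2=-\epsilon^{-1}(\Omega_0^T)^\dagger\Omega^Tz$. The vector $(y_1,y_2)$ is orthogonal to the range of the sketched matrix. Hence
$$\frac{\|\mathcal E(A_\epsilon(t))\|_2^2}{n_0\epsilon^2}\ge\frac{\|z\|^2}{n_0\epsilon^2\|y_1\|^2+4\|\Omega^Tz\|^2}.$$
Let $\epsilon\to0$, apply Fatou's lemma, and then let $n_0\to\infty$. ∎

**Theorem 12.** *Let $A(t)$ be a family of degree $\nu$, and let $p,\ell>d$. Put*
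$$K'=C\Big[\frac1\delta\Big(\frac{2\nu(s+\ell)}d\Big)^d\Big]^{C/(\ell-d)},\qquad\Lambda=s+\log\Theta,\qquad\zeta=\min\{1+s/\ell,\ d^{\,Cd/\ell}\}.$$
*For every fixed $\Omega$, with probability at least $1-\delta$ over $\Psi$,*
$$\|A(t)-\mathcal P_{A(t)\Omega,\Psi}A(t)\|_F^2\le\Big(1+K'\zeta\frac\Lambda\ell\Big)\|\mathcal E(A(t))\|_F^2\quad\text{for all }t\in\mathbb R^d .$$

*Proof.* The constants in $K'$ may increase from line to line, and a total failure probability $C\delta$ suffices. Put $\ell'=s+\ell$. Apply Lemma 11 to $(A(t)\Omega)^T$ and $\Psi$, with $(r,p)$ replaced by $(s,\ell)$. With probability at least $1-\delta$, $G(t)$ has full column rank and
$$\|G(t)^\dagger\|_2^2\le K'\ell'/\ell^2\quad\text{for all }t. \tag{14}$$
It remains to bound $\Xi(t)$ in (12).

**1. The factor $1+s/\ell$.** Fix $g\in\mathbb R^n$ and let $j=\lceil\Lambda\rceil$. For $z=A(t)[\Omega,g]x\neq0$, the function $(\|\Psi^Tz\|^2/\|z\|^2-\ell')^j$ of $(t,x)$ lies in a space of dimension at most
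$$\binom{2\nu j+d}d\binom{2j+s}s\le\nu^d2^{4j+d+s}\le C^j .$$
The standard bound $\mathbb E^{2j}(\chi^2_{\ell'}-\ell')\le C(\sqrt{j\ell'}+j)$, Lemma 3 and Markov's inequality show that, with probability at least $1-\delta/100$,
$$\big|\|\Psi^Tz\|^2-\ell'\|z\|^2\big|\le\epsilon_0\|z\|^2\quad\text{for all such }z,\qquad\epsilon_0=C(\sqrt{j\ell'}+j). \tag{15}$$
Now let $g$ be Gaussian. With probability at least $1-\delta$ over $\Psi$, (15) holds for a set of $g$ of probability at least $0.99$.

Fix such a $\Psi$ and any $t$, and write $\mathcal E=\mathcal E(A(t))$. By (5) and Markov's inequality, some $g$ in this set gives a vector $v=\mathcal Eg$ with
$$\Xi\le2\|G^\dagger\Psi^Tv\|^2,\qquad\|v\|^2\le24\|\mathcal E\|_F^2 .$$
Both $v$ and the columns of $Q$ lie in the range of $A(t)[\Omega,g]$, and $Q^Tv=0$.

If $\epsilon_0\le\ell'/2$, then (15) gives $\|(G^TG)^{-1}\|_2\le2/\ell'$ and $\|G^T\Psi^Tv\|\le\epsilon_0\|v\|$. Hence $\Xi\le C(j/\ell')\|\mathcal E\|_F^2$. Otherwise $\ell'\le Cj$, so $\|\Psi^Tv\|^2\le Cj\|v\|^2$, and we use (14). In both cases,
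$$\Xi\le K'(\Lambda/\ell)(1+s/\ell)\|\mathcal E\|_F^2 .$$

**2. The factor $d^{Cd/\ell}$.** We may assume $8\le\ell\le s$, since otherwise $1+s/\ell$ is absorbed by $K'$. On the event of step 1, the eigenvalues of $G(t)^TG(t)$ lie in $[\alpha,\beta]$ for all $t$, with $\alpha=\ell^2/(K'\ell')$ and $\beta=C\Lambda$. Let
$$J=2\lceil\beta/\alpha\rceil,\qquad\phi(x)=\big(1-(1-x/\beta)^J\big)^2/x .$$
This is a polynomial with $\phi(0)=0$ and $1/(2x)\le\phi(x)\le1/x$ on $[\alpha,\beta]$. For those $t$ with $\mathcal E\ne0$, define
$$Y(t)=\operatorname{tr}\big(\mathcal E^T\Psi\,\phi(\Psi^T\mathcal P_{A(t)\Omega}\Psi)\,\Psi^T\mathcal E\big)\big/\|\mathcal E\|_F^2 .$$
As $\Psi^T\mathcal P_{A(t)\Omega}\Psi=GG^T$, we have $Y\le\Xi/\|\mathcal E\|_F^2\le2Y$ on that event.

Partition the parameters into at most $s+1$ sets according to the rank of $A(t)\Omega$. On each set, the Cayley–Hamilton theorem expresses $\mathcal P_{A(t)\Omega}$ as a family of degree $2\nu s$ divided by a scalar polynomial. So $Y$ is a polynomial of degree at most $C\nu sJ$ divided by a function that does not depend on $\Psi$.

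Let $\theta=\lfloor\ell/8\rfloor$ and apply Lemma 3 to $Y^\theta$ times the indicator of the event. With (13) and Markov's inequality, we obtain, outside a further event of probability $\delta$,
$$\sup_t\frac{\Xi}{\|\mathcal E\|_F^2}\le C\frac s\ell\Big[\frac{s+1}\delta\Big(\frac{C\nu sJ\ell}d\Big)^d\Big]^{8/\ell}\le K'\,d^{\,8d/\ell}\,\frac s\ell .$$
The last step uses $\ell\le s$ and $J\le K'(s/d)^2\Theta^{1/\ell}$. ∎

The factor $\zeta$ is bounded when $\ell\ge cs$, which includes the choice $\ell=0.2s$ of [9], and also when $\ell\ge d\log d$. For a decomposition (1), Corollary 9 and Theorem 12 give a factor $1+\varepsilon$ for all $t$, with $s=O(r/\varepsilon+k+\log(1/\delta))$ and $\ell=O(s/\varepsilon)$.

## 4 Lower bounds

We first determine the smallest oversampling for which a uniform guarantee exists. Only the case $p=d$ is missing from Theorem 8.

**Theorem 13.** *If $p<d$, there is a family of degree one and rank $r$ for which, almost surely, $\mathcal E(A(t))\neq0$ at some $t$. If $p=d$, then (8) holds for all $t$ with probability at least $1-\delta$, with a finite $K$ depending only on $r,d,\nu,\delta$.*

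*Proof.* Let $a_1,\dots,a_{r+d}$ be orthonormal vectors. Let the rows of $A(t)$ be $a_1,\dots,a_{r-1}$ and $a_r+\sum_it_ia_{r+i}$. The last row of $A(t)\Omega$ lies in the span of the others if $t$ solves a Gaussian system of $p+1$ linear equations. For $p<d$ a solution exists almost surely, and there $\operatorname{rank}A(t)\Omega<r$.

Now let $p=d$, and reduce to full column rank as before. Let $\Delta=e_r(H)$. Let $\Delta^+$ be the sum of the Gram determinants of the matrices formed by $r$ columns of $A\Omega$ and one column of $A$. Projecting onto any $r$ columns of $A\Omega$ leaves an error at least $\|\mathcal E(A)\|_F$. Hence $\|\mathcal E(A)\|_F^2\le\Delta^+/\Delta$. The calculation in Lemma 7 gives
$$\mathbb E\Delta^+/\mathbb E\Delta=(r+1)\,e_{r+1}(A^TA)/e_r(A^TA)\le(r+1)\tau(A)^2 .$$

Lemma 3 bounds $\Delta^+/\mathbb E\Delta^+$ and $Y=\Delta/\mathbb E\Delta$ from above, uniformly in $t$. For fixed $t$, $Y$ is a convex combination of variables with the law of $X=\prod_{i=p+1}^s\chi_i^2/i$. If $Y\le u^2$, at least half of the weight falls on variables that are at most $2u^2$. Therefore
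$$\Pr\{Y\le u^2\}\le2\Pr\{X\le2u^2\}\le C_{r,d}\,u^{p+1}.$$
The last inequality follows by conditioning on the factors with $i\ge p+2$, which have finite moments of order $-(p+1)/2$. Lemma 4 with $(q,N)=(d+1,d)$ and $h=(\nu r)^d$ bounds $Y$ from below, uniformly in $t$. ∎

The first example lies in a linear space of dimension $d+1$, so the term $k$ in Corollary 9 is necessary. The term $r/\varepsilon$ is already needed, in the mean square sense, for a constant matrix [5, Theorem 3.3]. Composing the example with a curve that fills a large cube also shows that continuity of $A(t)$ alone admits no uniform relative bound.

Next we show that the form of $K$ in (9) is necessary. The construction turns the choice of $t$ into a sparse approximation problem, as in lower bounds for compressed sensing.

**Theorem 14.** *Let $r>d$ and $\delta<1/192$. Every admissible $K$ satisfies*
$$K\ge c\,\Big(\frac{\nu r}{4d}\Big)^{d/(2p)} .$$

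*Proof.* **1. The family.** Assign $\lfloor(r-1)/d\rfloor$ of the indices $1,\dots,r-1$ to each parameter $t_i$, disjointly. Give each assigned index $j$ real nodes $\xi_{j1},\dots,\xi_{j\nu}$, with all nodes distinct. Let $\pi_j$ be the corresponding nodal polynomial and $\lambda_{jl}$ the Lagrange basis.

Take orthonormal vectors $a_j$, $b_{jl}$, $b_0$. If $j$ is assigned to $t_i$, let row $j$ of $B_\epsilon(t)$ be
$$\pi_j(t_i)\,a_j+\epsilon\sum_l\lambda_{jl}(t_i)\,b_{jl}.$$
The other rows with $j<r$ are $a_j$, and row $r$ is $b_0$. Each parameter thus has a block of $n_1=\nu\lfloor(r-1)/d\rfloor\ge\nu r/(2d)$ vectors $b_{jl}$.

Select one vector $b_{j_il_i}$ from each block and consider
$$z=\sum_j\alpha_ja_j+y,\qquad y=b_0+\sum_i\beta_ib_{j_il_i},\qquad\beta_i\ne0 .$$
Set $t_i=\xi_{j_il_i}+\epsilon\alpha_{j_i}/(\beta_i\pi_{j_i}'(\xi_{j_il_i}))$. As $\epsilon\to0$, row $j_i$ multiplied by $\beta_i/\epsilon$ tends to $\alpha_{j_i}a_{j_i}+\beta_ib_{j_il_i}$. Every other row $j<r$ tends to a nonzero multiple of $a_j$. So $z$ is a limit of vectors in the row spaces. By Lemma 11 and Fatou's lemma, with probability at least $1-\delta$ all such $z$ satisfy
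$$\|z\|^2\le4K(s/p^2)\|\Omega^Tz\|^2. \tag{16}$$

**2. A greedy choice.** Let $G=\Omega^T[a_1,\dots,a_{r-1}]$ and $\Pi=I-\mathcal P_G$. Given $G$, the vectors $\Pi\Omega^Tb_0$ and $\Pi\Omega^Tb_{jl}$ are independent standard Gaussians in dimension $p+1$. Start from $w_0=\Pi\Omega^Tb_0$. In step $i$, select the vector of block $i$ whose image spans the line closest to $w_{i-1}$, and subtract the projection onto that line to obtain $w_i$. This defines $y$, with $w_d=\Pi\Omega^Ty$.

A single candidate multiplies the squared norm by a factor with the law of $X_1=\chi_p^2/(\chi_p^2+g_1^2)$, where $g_1$ is standard normal. Define $X_2$ with the same $\chi^2_p$ and an independent $g_2$. Then $X_1X_2\le\chi_p^2/(\chi_p^2+g_1^2+g_2^2)$, and the right side has distribution function $x^{p/2}$. Hence $\Pr\{X_1\le u\}\ge u^p/2$ for $u\le1$.

With $u=(2/n_1)^{1/p}$, each step achieves a factor at most $u$ with probability at least $1-1/e$. By Markov's inequality, at least half of the steps do so with probability at least $1/4$. Since $\|w_0\|^2\le16p$ with probability at least $7/8$, we have
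$$\|w_d\|^2\le16p\,u^{d/2}$$
with probability at least $1/8$.

**3. Conclusion.** Take $\alpha=-G^\dagger\Omega^Ty$, so that $\Omega^Tz=w_d$. Condition on $\Pi$ and on the projected vectors in step 2, which determine $y$. Then $\|\alpha\|^2/\|y\|^2$ has the law of $\chi^2_{r-1}/\chi^2_{p+2}$. By (5) and Markov's inequality, it is at least $(r-1)/(4(p+2))$ with probability at least $1/24$. As $\|y\|\ge1$, this gives $\|z\|^2\ge cs/p$.

Altogether, $\|z\|^2/\|\Omega^Tz\|^2\ge c(s/p^2)u^{-d/2}$ with probability at least $1/192$. Comparison with (16) proves the claim. ∎

For $r>d$, $p\ge2d$ and fixed $\delta<1/192$, Theorems 8 and 14 place the best constant in (9) between $c(\nu r/d)^{d/(2p)}$ and $C(\nu r/d)^{Cd/p}$. Thus the logarithmic term in (11) is necessary, up to a constant factor, for the spectral norm bound.

## 5 Conclusion

One Gaussian sketch gives quasi-optimal low-rank approximations of a polynomial family at all parameter values. A uniform guarantee for HMT exists exactly when $p\ge d$. For a $k$-term affine linear decomposition, $O(r/\varepsilon+k)$ columns give a factor $1+\varepsilon$.

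Three points remain open. We have not optimized the absolute constants. Theorem 14 concerns the spectral norm, and we do not claim that the factor $K$ in the Frobenius bound (8) is optimal below the range (11). Finally, we do not know whether the factor $\zeta$ in Theorem 12 can be removed when $\ell$ is much smaller than both $s$ and $d\log d$.

## References

1. J. M. Altschuler and P. A. Parrilo, *Kernel approximation on algebraic varieties*, SIAM J. Appl. Algebra Geom. 7 (2023).
2. A. Barvinok, *Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits*, Found. Comput. Math. 2 (2002).
3. A. Deshpande, L. Rademacher, S. Vempala, and G. Wang, *Matrix approximation and projective clustering via volume sampling*, Theory Comput. 2 (2006).
4. E. N. Epperly, J. A. Tropp, and R. J. Webber, *XTrace: Making the most of every sample in stochastic trace estimation*, arXiv:2301.07825.
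5. E. N. Epperly and R. J. Webber, *Sharp analysis of sketched least squares and randomized low-rank approximation*, arXiv:2605.19096.
6. V. Guruswami and A. K. Sinop, *Optimal column-based low-rank matrix reconstruction*, Proc. SODA, 2012.
7. N. Halko, P. G. Martinsson, and J. A. Tropp, *Finding structure with randomness*, SIAM Rev. 53 (2011).
8. J. Kiefer and J. Wolfowitz, *The equivalence of two extremum problems*, Canad. J. Math. 12 (1960).
9. D. Kressner and H. Y. Lam, *Randomized low-rank approximation of parameter-dependent matrices*, arXiv:2302.12761.
10. A. Kroó and J. J. Swetits, *On density of interpolation points, a Kadec-type theorem, and Saff's principle of contamination in $L_p$-approximation*, Constr. Approx. 8 (1992).
11. F. Matti, H. He, D. Kressner, and H. Y. Lam, *Stochastic trace estimation for parameter-dependent matrices applied to spectral density approximation*, arXiv:2502.18626.
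12. T. Park and Y. Nakatsukasa, *Low-rank approximation of parameter-dependent matrices via CUR decomposition*, arXiv:2408.05595.
13. A. K. Saibaba and I. C. F. Ipsen, *Stochastic trace optimization of parameter dependent matrices based on statistical learning theory*, arXiv:2508.05764.
14. J. A. Tropp, A. Yurtsever, M. Udell, and V. Cevher, *Practical sketching algorithms for low-rank matrix approximation*, SIAM J. Matrix Anal. Appl. 38 (2017).
15. R. Witten and E. Candès, *Randomized algorithms for low-rank matrix factorizations: sharp performance bounds*, arXiv:1308.5697.
16. Y. Zhang and J. Kileel, *Covering number of real algebraic varieties and beyond: Improved bounds and applications*, arXiv:2311.05116.
17. Y. Zhang and J. Kileel, *Norming sets for tensor and polynomial sketching*, arXiv:2506.05174.
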